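\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\tr}{tr}

\title{\bfseries Minimizing Wasserstein Distributionally Robust Regret\\ Without Evaluating It}
\author{Claude}
\date{Autonomous unpublished manuscript}

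\begin{document}
\maketitle

\begin{abstract}
Ex-ante distributionally robust regret optimization seeks the decision with the smallest worst-case excess risk. The regret of a given decision is NP-hard to evaluate, and the known relaxations have only additive guarantees. We show that decisions with provably near-optimal regret can nevertheless be computed, by following a central gradient of the plausible risks instead of a worst-case one. For generalized linear losses and Euclidean Wasserstein balls, the regret is within a constant factor of optimal for every dimension, radius and convex constraint set. The factor is $4$ for type-$\infty$ balls around any reference, and $6$ for every finite order around an elliptical reference. For every convex loss in $d$ variables and every ambiguity set, polynomially many worst-case expectation problems give a factor $O(d/\log d)$. This is optimal: the best factor with $\mathrm{poly}(T)$ such calls is $\Theta(1+d/\log T)$ for all $T\ge d$. Under the randomized exponential time hypothesis, a factor $d^{\Omega(1)}$ is unavoidable even for explicitly given hinge-loss instances with finite order and an empirical reference.
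\end{abstract}

\section{Introduction}

Empirical risk minimization (ERM) trusts the reference distribution, while Wasserstein distributionally robust optimization (DRO) guards against the worst nearby one \cite{MK}. Ex-ante distributionally robust regret optimization (DRRO) instead charges a decision for its excess risk under each plausible distribution and minimizes the largest charge \cite{PR,CX,AZ,CY}. Fiechtner and Blanchet \cite{FB} showed that its Wasserstein version (WDRRO) stays close to ERM for smooth losses and small radii. They also showed that the regret is NP-hard to evaluate for max-affine losses. The criterion is thus hard to work with in the regime where it has something new to say.

Efficient exact methods are known for special models, including the univariate newsvendor, unconstrained jointly quadratic losses \cite{FB}, and unconstrained least squares \cite{NK}. Beyond such models one has relaxations \cite{CY,FB}. The convex relaxation of \cite{FB} has an additive gap of at most $2L_\xi\delta$, where $\delta$ is the radius and $L_\xi$ is the Lipschitz constant of the loss in the uncertainty. But the entire regret of ERM is also at most $2L_\xi\delta$, and the optimal regret can be far smaller. This leaves a basic question: can one efficiently find a decision whose regret is comparable to the \emph{optimal} regret?

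Classical min--max regret theory answers this question in two cases. For linear objectives and centrally symmetric uncertainty, the midpoint scenario gives a factor $2$ \cite{KZ,Conde}. For an explicit list of scenarios, their average gives a factor equal to their number \cite{ABV}. Neither result covers a Wasserstein ball, which has infinitely many extreme points and no center of symmetry.

\medskip
Our first message is that minimizing regret is much easier than evaluating it. At each decision, the gradients of the plausible risks form a convex set in $\R^d$. A central point of that set acts as a subgradient of the regret, up to a multiplicative factor that measures the asymmetry of the set. This gradient set can be nearly symmetric even though the Wasserstein ball is not. For generalized linear losses, the loss is unaffected by most directions of transport, and we use this to bound the asymmetry by an absolute constant.

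Our second message is that the remaining dependence on the dimension is real. Without such structure, the optimal factor is of order $d/\log d$, and a polynomial factor persists for explicit max-affine instances.

\medskip
\noindent\textbf{Contributions.}
\begin{enumerate}
\item \textbf{A centering principle.} If $\alpha$-centers of the gradient sets are available, then the ellipsoid method or stochastic gradient descent returns a decision with at most $\alpha$ times the optimal regret (Theorem~\ref{thm:center}). The factor $\alpha$ cannot be improved (Theorem~\ref{thm:oracle}).

\item \textbf{Constant factors for generalized linear models.} We obtain $\alpha=4$ for type-$\infty$ balls, $\alpha=6$ for elliptical references, and $\alpha=3\kappa+3$ for link functions with condition number $\kappa$ (Theorem~\ref{thm:index}). This covers support vector machines, logistic and quantile regression, and mean--CVaR portfolios. For least squares under arbitrary constraints, a ridge penalty already gives a factor $4$.

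\item \textbf{The optimal factor for all convex losses.} For any ambiguity set we obtain $d+1$ deterministically and $4+2d/\ln T$ in time polynomial in $T$ (Theorem~\ref{thm:general}). An unconditional lower bound matches the latter up to a constant for every budget $T\geq d$ (Theorem~\ref{thm:oracle}).

\item \textbf{Hardness of finding the decision.} For explicit instances, no polynomial-time algorithm achieves a factor $d^{c}$ for some $c>0$, under a weak exponential time hypothesis (Theorem~\ref{thm:explicit}). This holds for the hinge loss at every finite order, in contrast with the factor $4$ at order $\infty$.
\end{enumerate}

To our knowledge, these are the first multiplicative guarantees for WDRRO with general convex losses. Several tools come from earlier work. Minkowski symmetry was used in adjustable robust optimization in \cite{BGS}, and multiplicative gradient inequalities appear in continuous submodular maximization \cite{HSK}. Our use of the ellipsoid method follows the accuracy certificates of \cite{NOR}; see also \cite{EVI}. Our randomized algorithm is a variant of pure adaptive search \cite{ZS}. Oracle bounds of order $d/\log d$ are known for computing the \emph{value} of convex containment problems \cite{ERRS}. Our lower bound also hides a spike in a ball, but it needs an asymmetric construction because it concerns the \emph{decision}.

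Section~\ref{sec:problem} states the problem. Section~\ref{sec:center} develops the centering principle, and Section~\ref{sec:index} applies it to Wasserstein balls. Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendices.

\medskip
\textbf{Notation.} Norms are Euclidean unless stated otherwise, $\mathbb B$ is the unit ball, and $\odot$ is the entrywise product. For $p\in[1,\infty]$, the Wasserstein ball $B^p_\delta(\PP_0)$ consists of the laws on a closed convex set $\Xi\subseteq\R^n$ of $X+\Delta$, where $X\sim\PP_0$ and the ground norm of $\Delta$ has $L^p$ norm at most $\delta$.

\section{Motivation and Problem Statement}\label{sec:problem}

Let $\Theta\subseteq\R^d$ be the decision set, $\ell(\theta,\xi)$ the loss, and $\mathcal P$ an ambiguity set, usually $B^p_\delta(\PP_0)$. With $L_\PP(\theta)=\E_\PP[\ell(\theta,X)]$, define
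\[
h(\theta,\beta)=\sup_{\PP\in\mathcal P}\{L_\PP(\theta)-L_\PP(\beta)\},\qquad
R(\theta)=\sup_{\beta\in\Theta}h(\theta,\beta),\qquad V=\inf_{\theta\in\Theta}R(\theta).
\]
Thus $R$ is the regret and $V$ is its optimal value. Evaluating $h$ is an ordinary worst-case expectation problem. The difficulty lies in the supremum over the benchmark $\beta$. Directly from the definitions,
\begin{equation}\label{eq:triangle}
h(\theta,\beta)\le R(\theta)\le h(\theta,\beta)+R(\beta)\qquad\text{for all }\theta,\beta\in\Theta .
\end{equation}
We seek $\hat\theta$ with $R(\hat\theta)\le\alpha V+\eps$, where $\eps$ is a numerical tolerance. The standard policies admit no finite $\alpha$, even in one dimension.

\begin{example}[Existing policies]
Take the newsvendor loss $b\theta-\min(\theta,\xi)$ with $\Theta=[M,M+1]$, $\Xi=[0,M+1]$, $p=1$, and a single observation at $0$. Write $\theta=M+t$. If $\delta=M+1$, then ERM and DRO choose $t=0$ and have regret $1-b$, while $t=1$ has regret $b$. The ratio is unbounded as $b\downarrow0$.

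Now let $b=1/2$ and $\delta=M/2+1$. With one observation, the relaxations of \cite{CY} and \cite{FB} both equal the ex-post regret $\sup_\PP\E_\PP[\ell(\theta,X)-\min_\beta\ell(\beta,X)]$. This is $t/2$ for $t\ge1/2$. It exceeds $1/4$ for $t<1/2$, because more than half of the mass can be moved to $M+1$. So both relaxations choose $t=1/2$, whose regret is at least $1/4$. In contrast, $R(M)\le\sup_\PP\PP(X>M)-1/2\le1/M$.
\end{example}

Nor can we hope to approximate $R$ first and then minimize the approximation.

\begin{example}[The value cannot be approximated]\label{ex:value}
We adapt the reduction for norm maximization in \cite{MS}. Given positive integers $b_1,\dots,b_m$, let $Q=\{x\in[-1,1]^m:b^\top x=0\}$. Then $\max_Q\|x\|^2=m$ if the integers can be split into two parts of equal sum. Otherwise this maximum is at most $m-1/\|b\|_\infty$, since each vertex has exactly one coordinate outside $\{\pm1\}$ and it is a multiple of $1/b_j$. Choose a rational $\tau>0$ with $m+1-1/\|b\|_\infty\le\tau^2<m+1$.

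Let $\ell=\theta^\top\xi$, $\Theta=\{t(1,x):t\in[0,1],\,x\in Q\}$, $\Xi=\R^{m+1}$ and $\delta=1$, with one observation at $(\tau,0)$. Then $R(0)=(\max_Q\sqrt{1+\|x\|^2}-\tau)_+$, and $0$ is the only ERM solution. Hence deciding whether $R(0)>0$, or whether $V>0$, is NP-hard. Neither quantity can be approximated within any factor unless $\mathrm P=\mathrm{NP}$.
\end{example}

Our algorithms work with the following object instead.

\begin{definition}
A \emph{gradient set} $\cG(\theta)$ is the closed convex hull of a collection of subgradients at $\theta$ of the risks $L_\PP$, $\PP\in\mathcal P$, that includes at least one subgradient of each risk.
\end{definition}

\begin{assumption}\label{ass:basic}
The set $\Theta$ is convex and compact, has diameter at most $D$, contains a known ball of radius $r$, and has a separation oracle. The risks are finite and convex on $\Theta$. At each $\theta\in\Theta$ we fix a gradient set contained in $G\mathbb B$.
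\end{assumption}

If $\Theta$ is lower-dimensional, we work in its affine hull. Under Assumption~\ref{ass:basic}, the functions $h(\cdot,\beta)$ and $R$ are convex and $G$-Lipschitz, $0\le R\le GD$, and $R$ has a minimizer $\theta^*$. Maximizing a linear function over $\cG(\theta)$ is again a worst-case expectation problem, now for a directional derivative of the loss.

In the upper bounds we count arithmetic operations and oracle calls, and we treat convex subproblems as solved exactly. \emph{Polynomial time} means polynomial in $d$ and $\log(\alpha GD^2/(r\eps))$.

\section{Centered Gradients}\label{sec:center}

The remaining proofs for this section are in Appendix~\ref{app:center}.

\subsection{The centering inequality}

\begin{definition}
Let $C$ be compact and convex, and let $\alpha\ge1$. A point $c\in C$ is an \emph{$\alpha$-center} of $C$ if for every $g\in C$ there is $g'\in C$ with $c=\frac1\alpha g+(1-\frac1\alpha)g'$.
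\end{definition}

The smallest possible $\alpha$ is one plus the Minkowski asymmetry of $C$. A center of symmetry is a $2$-center, and the centroid of an $m$-dimensional convex set is an $(m+1)$-center. The $\alpha$-centers form a convex set that grows with $\alpha$. An affine map sends $\alpha$-centers of $C$ to $\alpha$-centers of its image.

\begin{lemma}[Centering inequality]\label{lem:key}
If $c$ is an $\alpha$-center of $\cG(\theta)$, then
\begin{equation}\label{eq:key}
h(\theta,\beta)\le(\alpha-1)\,h(\beta,\theta)+\alpha\,c^\top(\theta-\beta)\qquad\text{for all }\beta\in\Theta .
\end{equation}
Any vector $c$ that satisfies \eqref{eq:key} also satisfies
\begin{equation}\label{eq:sub}
R(\theta)\le\alpha\bigl[R(\beta)+c^\top(\theta-\beta)\bigr]\qquad\text{for all }\beta\in\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Every $g'\in\cG(\theta)$ satisfies $g'^\top(\beta-\theta)\le h(\beta,\theta)$. This is true for each subgradient and passes to the closed convex hull. Given $\PP$, take a subgradient $g\in\cG(\theta)$ of $L_\PP$ and write $g=\alpha c-(\alpha-1)g'$. Then
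\[
L_\PP(\theta)-L_\PP(\beta)\le g^\top(\theta-\beta)\le\alpha\,c^\top(\theta-\beta)+(\alpha-1)h(\beta,\theta),
\]
which gives \eqref{eq:key}. By \eqref{eq:triangle}, $R(\theta)\le h(\theta,\beta)+R(\beta)$ and $h(\beta,\theta)\le R(\beta)$. This gives \eqref{eq:sub}.
\end{proof}

For $\alpha=1$, \eqref{eq:sub} would say that $c$ is a subgradient of $R$. The centers need not be the gradient field of any function, but \eqref{eq:sub} is all that the following algorithms use.

\begin{theorem}[Centering principle]\label{thm:center}
Let Assumption~\ref{ass:basic} hold. Suppose that $c(\theta)\in G\mathbb B$ satisfies \eqref{eq:key} at every $\theta\in\Theta$.
\begin{enumerate}
\item Given an oracle for $c$, a deterministic polynomial-time algorithm returns $\hat\theta$ with $R(\hat\theta)\le\alpha V+\eps$.
\item Let $\theta_{t+1}$ be the projection onto $\Theta$ of $\theta_t-\frac{D}{G\sqrt T}\hat c_t$. Suppose that, given the past, $\hat c_t$ has mean $c(\theta_t)$ and second moment at most $G^2$. Then the average $\bar\theta$ of $\theta_1,\dots,\theta_T$ satisfies $\E R(\bar\theta)\le\alpha V+\alpha GD/\sqrt T$.
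\end{enumerate}
\end{theorem}

The principle is stable under numerical error. If $c$ is an $\alpha$-center of a set within Hausdorff distance $\zeta$ of $\cG(\theta)$, the proof of Lemma~\ref{lem:key} adds only $\alpha\zeta D$ to each bound.

\subsection{Arbitrary convex losses}

Without further structure, the dimension controls the asymmetry. A separate sampling argument saves a logarithmic factor. That argument uses the following way to choose among decisions whose regrets are unknown.

\begin{lemma}[Selection]\label{lem:select}
For a finite set $Y\subseteq\Theta$, let $\hat\theta$ minimize the convex function $\phi_Y=\max_{\beta\in Y}h(\cdot,\beta)$ over $\Theta$. Then $R(\hat\theta)\le V+\min_{\beta\in Y}R(\beta)$.
\end{lemma}

\begin{proof}
By \eqref{eq:triangle}, $R(\hat\theta)\le\phi_Y(\hat\theta)+\min_YR$ and $\phi_Y(\hat\theta)\le\phi_Y(\theta^*)\le V$.
\end{proof}

In particular, any of our decisions can be combined with ERM, DRO and the relaxations, at a cost of at most $V$ over the best of them.

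\begin{theorem}[General upper bounds]\label{thm:general}
Let Assumption~\ref{ass:basic} hold, with an arbitrary ambiguity set.
\begin{enumerate}
\item Suppose that the gradient sets have dimension at most $m\le d$ and have a linear optimization oracle. For every fixed $\eta>0$, a deterministic polynomial-time algorithm returns $\hat\theta$ with $R(\hat\theta)\le(1+\eta)(m+1)V+\eps$.
\item Suppose that $h$ has an evaluation oracle, and let $T\ge2$. A randomized algorithm, whose running time is also polynomial in $T$, returns with probability at least $3/4$ a decision with
\[
R(\hat\theta)\le\Bigl(4+\frac{2d}{\ln T}\Bigr)V+\eps .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Max-affine losses]\label{cor:maxaffine}
Let $\PP_0$ be empirical and $\ell(\theta,\xi)=\max_{j\le K}\{a_j^\top\xi+b_j^\top\theta+c_j+(d_j\odot\theta)^\top\xi\}$, which is the model class of \cite{FB}. For every order, radius, ground norm and convex support, polynomially many convex programs give the factor $(1+\eta)(d+1)$. If all $d_j=0$, they give $(1+\eta)\min\{d+1,K\}$.
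\end{corollary}

\section{Dimension-Free Guarantees for Wasserstein Balls}\label{sec:index}

We now use the geometry of transport to remove the dependence on $d$. Proofs are in Appendix~\ref{app:index}.

\begin{assumption}[Index models]\label{ass:index}
The ground norm is Euclidean, $\Xi=\R^n$, and
\[
\ell(\theta,\xi)=u\bigl(W(\theta)\xi+a(\theta)\bigr)+\psi(\theta).
\]
Here $u:\R^k\to\R$ is convex, $W(\theta)\in\R^{k\times n}$ and $a(\theta)\in\R^k$ are affine in $\theta$, and $\psi$ is convex and Lipschitz. If $p<\infty$, then $\PP_0$ has a finite $p$th moment and the subgradients of $u$ at $y$ are $O(1+\|y\|^{p-1})$. If $p=\infty$, then $\PP_0$ has bounded support.
\end{assumption}

The case $k=1$ is that of generalized linear losses. It includes the hinge, logistic, quantile and Huber losses. It also includes the mean--CVaR loss of \cite{FB} with unrestricted returns, where the CVaR threshold is part of $\theta$. A max-affine loss with $K$ pieces is an index model with $k=K$.

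Fix $\theta$, abbreviate $W=W(\theta)$ and $a=a(\theta)$, and write the reference as $X=m+AZ$ with $Z\in L^p$. The reference is \emph{elliptical} if this can be done with $Z$ invariant in law under all orthogonal maps, as for a Gaussian. Call a random triple $(Z,\Delta,v)$ \emph{admissible} if $Z$ has its prescribed law, $\|\Delta\|_{L^p}\le\delta$, and $v\in\partial u(W(X+\Delta)+a)$ almost surely. The \emph{moment set} is
\[
\cH=\operatorname{cl}\bigl\{\bigl(\E v,\ \E[vZ^\top],\ \E[v\Delta^\top]\bigr):(Z,\Delta,v)\text{ admissible}\bigr\}.
\]
An affine image of $\cH$ is a gradient set, and we let $G$ bound these images. For $p=\infty$ we form $\cH$ separately at each point $x$ of the support, taking $m=x$ and $Z=0$.

\begin{theorem}[Constant factors]\label{thm:index}
Under Assumptions~\ref{ass:basic} and~\ref{ass:index}, there is at every $\theta$ a vector satisfying \eqref{eq:key} with the following $\alpha$.
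\begin{center}
\begin{tabular}{llllll}
\toprule
 & Order & Reference & Link $u$ & $k=1$ & General $k$\\
\midrule
(a) & $p=\infty$ & any & any & $4$ & $2k^2+2k+2$\\
(b) & $1\le p<\infty$ & elliptical & any & $6$ & $4k^2+2k+2$\\
(c) & $2\le p<\infty$ & any & $0<\mu\le u''\le\kappa\mu$ & $3\kappa+3$ & --\\
\bottomrule
\end{tabular}
\end{center}
For $\eta>0$, such a vector with $(1+\eta)\alpha$ in place of $\alpha$ is found by $\mathrm{poly}(k,1/\eta)$ linear optimizations over $\cH$. In (a) this count is per point $x$, and the results are averaged over $x\sim\PP_0$. In (c) the optimizations are over an affine section of $\cH$. Theorem~\ref{thm:center} then yields a decision with $R(\hat\theta)\le(1+\eta)\alpha V+\eps$.
\end{theorem}

The factors do not depend on $d$, $n$, $\delta$, $\Theta$ or the sample size. The instances of Example~\ref{ex:value} belong to cases (a) and (b). Their optimal value cannot be approximated at all, although an optimal decision can.

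The subproblems are small. For $k=1$, linear optimization over $\cH$ is a worst-case expectation that involves only two linear forms of $Z$ and two of $\Delta$. In case (a) with a max-affine $u$, it amounts to one second-order cone program per piece. For the hinge loss the center has a closed form.

\begin{example}[Support vector machines]\label{ex:svm}
Let $\ell=(1-\theta^\top\xi)_+$, where $\xi$ is the feature vector times its label, and let $p=\infty$ and $\delta>0$. Put $\tau=(\theta^\top x-1)/(\delta\|\theta\|)$, with $\tau=-\infty$ at $\theta=0$. A $4$-center at the point $x$ is
\[
c(\theta,x)=\begin{cases}
0,&\tau\ge1,\\[2pt]
-\dfrac34\Bigl(x-\dfrac{1+\tau}{2}\,\delta\,\dfrac{\theta}{\|\theta\|}\Bigr),&|\tau|<1,\\[8pt]
-x,&\tau\le-1.
\end{cases}
\]
One pass of projected gradient descent with these vectors over $N$ independent observations gives $\E R(\bar\theta)\le4V+4GD/\sqrt N$, where $G$ bounds $\|x\|+\delta$. Here $R$ and $V$ refer to the ball around the unknown population law. The guarantee is therefore statistical as well as computational.
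\end{example}

For the squared loss, the center is the gradient of a familiar objective.

\begin{theorem}[Ridge regularization]\label{thm:ridge}
Let $\ell(\theta,\xi)=(w(\theta)^\top\xi+a(\theta))^2+\psi(\theta)$, with $\Xi=\R^n$, the Euclidean ground norm, $p\in[2,\infty]$, and any $\PP_0$ with a finite second moment. For an arbitrary set $\Theta$, convex or not, every minimizer $\hat\theta$ over $\Theta$ of
\[
L_{\PP_0}(\theta)+\tfrac{\delta^2}{2}\|w(\theta)\|^2
\]
satisfies $R(\hat\theta)\le4V$.
\end{theorem}

Nietert and Kuhn \cite{NK} solve unconstrained multivariate least squares exactly for $p=2$. They also show that a spectral-norm penalty attains the minimax rate over well-conditioned classes. Theorem~\ref{thm:ridge} treats a scalar response, and its comparison holds instance by instance under any constraints.

\begin{remark}[Nearly elliptical data]
Suppose that the projections of $\PP_0$ and of a known elliptical law $\mathbb Q$ onto every subspace of dimension at most $2k$ are within $W_p$ distance $\zeta$. The difference $\ell(\theta,\cdot)-\ell(\beta,\cdot)$ depends on only one such projection, and any transport of that projection lifts to $\R^n$ at the same cost. Indicating the reference and the radius, we get $h^{\PP_0}_\delta\le h^{\mathbb Q}_{\delta+\zeta}\le h^{\PP_0}_{\delta+2\zeta}$. Applying case (b) to $\mathbb Q$ at radius $\delta+\zeta$ gives $R_\delta(\hat\theta)\le(1+\eta)\alpha V_{\delta+2\zeta}+\eps$ for the reference $\PP_0$, which may be empirical.
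\end{remark}

\section{Computational Limits}\label{sec:lower}

Proofs for this section are in Appendix~\ref{app:lower}.

\subsection{Optimality in the oracle model}

Take $\ell(\theta,\xi)=-\theta^\top\xi$ with $n=d$, any order $p$, and one observation at the origin. Let $\Theta$ and $\Xi$ be convex bodies accessed through separation, projection and linear optimization oracles. In our instances the ball contains every law on $\Xi$. Hence $\cG(\theta)=-\Xi$ and $h(\theta,\beta)=\max_{\xi\in\Xi}\xi^\top(\beta-\theta)$, so a single query answers either oracle of Theorem~\ref{thm:general}.

\begin{theorem}[Oracle lower bounds]\label{thm:oracle}
Suppose that $\gamma=\sqrt{2\ln(8T+8)/d}\le1/2$. For every randomized algorithm that makes at most $T$ queries, each of the following holds on some instance with $r=1$ and $G,D\le2/\gamma$.
\begin{enumerate}
\item We have $V\le2$, but with probability at least $3/4$ the output has
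\[
R(\hat\theta)\ge\frac{d}{2\ln(8T+8)}-1 .
\]
\item Fix $\alpha\in[2,1+1/\gamma]$. The origin is an $\alpha$-center of every gradient set, $V\geq1$, and with probability at least $3/4$,
\[
R(\hat\theta)\ge\alpha\,\frac{1-\gamma^2}{1+\alpha\gamma}\,V .
\]
\end{enumerate}
\end{theorem}

By Theorems~\ref{thm:general} and~\ref{thm:oracle}, the best factor with $\mathrm{poly}(T)$ worst-case expectation calls is $\Theta(1+d/\log T)$ for $T\ge d$. With polynomially many calls it is $\Theta(d/\log d)$. The second part shows that the factor in Theorem~\ref{thm:center} is exactly optimal as $d\to\infty$. For $\alpha=2$, its instances are equivalent to unit Wasserstein balls on $\R^n$. So no factor below $2$ is possible in cases (a) and (b) of Theorem~\ref{thm:index}.

\subsection{Explicit instances}

Example~\ref{ex:value} shows that hardness of evaluating the regret says little about finding a good decision. The next result concerns the decision itself. Its hypothesis is implied by the randomized exponential time hypothesis.

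\begin{theorem}[Hardness of finding a decision]\label{thm:explicit}
Suppose that, for some $\gamma_0>0$, no randomized algorithm decides satisfiability of formulas of length $l$ in time $2^{O(l^{\gamma_0})}$. Then there is $c>0$ such that no randomized polynomial-time algorithm finds $\hat\theta$ with $R(\hat\theta)\le d^cV+1/200$, in either of the following classes. In both, $\Theta$ is a polytope given by inequalities, $\PP_0$ is empirical, and $\Xi=\R^n$.
\begin{enumerate}
\item Max-affine losses with $K=d$ pieces and no bilinear terms, for any fixed $p\in[1,\infty]$ and any fixed $\ell_\rho$ ground norm, $\rho\in[1,\infty]$.
\item The hinge loss $(\theta^\top\xi)_+$, for the Euclidean ground norm and any fixed $p\in[1,\infty)$.
\end{enumerate}
\end{theorem}

The first part shows that a polynomial dependence on $K$ in Corollary~\ref{cor:maxaffine}, and on $k$ in Theorem~\ref{thm:index}(a), is necessary. The second part shows that the constant factor for $k=1$ fails once all three conditions in Theorem~\ref{thm:index} are dropped. At finite order the adversary can spend its whole budget on a few observations, and this makes the gradient set asymmetric.

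\section{Conclusion}\label{sec:conclusion}

Regret can be approximately minimized without being evaluated, at a cost set by the asymmetry of the gradient sets. Wasserstein geometry makes this cost a constant for generalized linear losses in three broad regimes. For general convex losses its optimal order is $d/\log d$.

Two gaps remain. For generalized linear losses, the best factor lies between $2$ and $4$ for type-$\infty$ balls, and between $2$ and $6$ for elliptical references. For explicit max-affine instances, we show that the best factor is polynomial in $d$ but do not determine the exponent.

\begin{thebibliography}{99}\small
\bibitem{AZ} A.~Agarwal and T.~Zhang. Minimax regret optimization for robust machine learning under distribution shift. \emph{COLT}, 2022.
\bibitem{ABV} H.~Aissi, C.~Bazgan, and D.~Vanderpooten. Min--max and min--max regret versions of combinatorial optimization problems: A survey. \emph{European J. Oper. Res.}, 197, 2009.
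\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM}, 45, 1998.
\bibitem{AS} S.~Arora and M.~Sudan. Improved low-degree testing and its applications. \emph{Combinatorica}, 23, 2003.
\bibitem{AK} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. System Sci.}, 74, 2008.
\bibitem{Ball} K.~Ball. An elementary introduction to modern convex geometry. In \emph{Flavors of Geometry}, 1997.
\bibitem{BGS} D.~Bertsimas, V.~Goyal, and X.~A.~Sun. A geometric characterization of the power of finite adaptability in multistage stochastic and adaptive optimization. \emph{Math. Oper. Res.}, 36, 2011.
\bibitem{CX} Z.~Chen and W.~Xie. Regret in the newsvendor model with demand and yield randomness. \emph{Prod. Oper. Manag.}, 30, 2021.
\bibitem{CY} Y.~Cho and I.~Yang. Wasserstein distributionally robust regret minimization. \emph{IEEE Control Syst. Lett.}, 8, 2024.
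\bibitem{Conde} E.~Conde. On a constant factor approximation for minmax regret problems using a symmetry point scenario. \emph{European J. Oper. Res.}, 219, 2012.
\bibitem{ERRS} F.~Eisenbrand, T.~Rothvoss, M.~Russo, and R.~Skorupinski. Optimal zonotope containment via adaptive Gaussian sampling. arXiv:2605.04183, 2026.
\bibitem{FB} L.-B.~Fiechtner and J.~Blanchet. Wasserstein distributionally robust regret optimization. arXiv:2504.10796, 2025.
\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HKSS} P.~Harsha, M.~Kumar, R.~Saptharishi, and M.~Sudan. An improved line-point low-degree test. \emph{FOCS}, 2024. arXiv:2311.12752.
\bibitem{HSK} H.~Hassani, M.~Soltanolkotabi, and A.~Karbasi. Gradient methods for submodular maximization. \emph{NeurIPS}, 2017.
\bibitem{KZ} A.~Kasperski and P.~Zieli\'nski. An approximation algorithm for interval data minmax regret combinatorial optimization problems. \emph{Inform. Process. Lett.}, 97, 2006.
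\bibitem{LV} L.~Lov\'asz and S.~Vempala. Hit-and-run from a corner. \emph{SIAM J. Comput.}, 35, 2006.
\bibitem{MS} O.~L.~Mangasarian and T.-H.~Shiau. A variable-complexity norm maximization problem. \emph{SIAM J. Algebraic Discrete Methods}, 7, 1986.
\bibitem{MK} P.~Mohajerin Esfahani and D.~Kuhn. Data-driven distributionally robust optimization using the Wasserstein metric. \emph{Math. Program.}, 171, 2018.
\bibitem{NOR} A.~Nemirovski, S.~Onn, and U.~G.~Rothblum. Accuracy certificates for computational problems with convex structure. \emph{Math. Oper. Res.}, 35, 2010.
\bibitem{NK} S.~Nietert and D.~Kuhn. Regret-optimal Wasserstein-robust linear regression. arXiv:2610.42109, 2026.
\bibitem{PR} G.~Perakis and G.~Roels. Regret in the newsvendor model with partial information. \emph{Oper. Res.}, 56, 2008.
\bibitem{VV} L.~G.~Valiant and V.~V.~Vazirani. NP is as easy as detecting unique solutions. \emph{Theoret. Comput. Sci.}, 47, 1986.
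\bibitem{ZS} Z.~B.~Zabinsky and R.~L.~Smith. Pure adaptive search in global optimization. \emph{Math. Program.}, 53, 1992.
\bibitem{EVI} B.~H.~Zhang, I.~Anagnostides, E.~Tewolde, R.~E.~Berker, G.~Farina, V.~Conitzer, and T.~Sandholm. Expected variational inequalities. arXiv:2502.18605, 2025.
\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:center}}\label{app:center}

Throughout we assume $\eps<GD$, since otherwise any decision will do.

\subsection{Proof of Theorem~\ref{thm:center}}

Write $c_t=c(\theta_t)$. For any convex weights $\lambda_t$, convexity of $R$ and \eqref{eq:sub} with $\beta=\theta^*$ give
\begin{equation}\label{eq:avg}
R\Bigl(\sum_t\lambda_t\theta_t\Bigr)\le\alpha V+\alpha\sum_t\lambda_t\,c_t^\top(\theta_t-\theta^*).
\end{equation}

For part 1, put $\zeta=\eps/(\alpha GD)<1$ and start the ellipsoid method from a ball of radius $D$ that contains $\Theta$. If the current center lies outside $\Theta$, cut with the separation oracle. If it is a point $\theta_t\in\Theta$, keep the halfspace $\{z:c_t^\top(z-\theta_t)\le0\}$. If $c_t=0$, return $\theta_t$, which is valid by \eqref{eq:sub}. After $O(d^2\log(2D/(\zeta r)))$ steps, the volume is less than that of a ball of radius $\zeta r$.

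For any $\beta\in\Theta$, some point $z$ of $\beta+\zeta(\Theta-\beta)$ has therefore been cut off. As $z\in\Theta$, this happened at a step with $c_t^\top(\theta_t-z)<0$, and so $c_t^\top(\theta_t-\beta)\le\zeta GD$. By the minimax theorem,
\[
\min_\lambda\max_{\beta\in\Theta}\sum_t\lambda_t\,c_t^\top(\theta_t-\beta)
=\max_{\beta\in\Theta}\min_t c_t^\top(\theta_t-\beta)\le\zeta GD .
\]
The left side is a convex program. Substituting its solution into \eqref{eq:avg} proves part 1.

For part 2, put $\sigma=D/(G\sqrt T)$. Projection is nonexpansive, so
\[
2\sigma\,\E\bigl[c_t^\top(\theta_t-\theta^*)\bigr]\le\E\|\theta_t-\theta^*\|^2-\E\|\theta_{t+1}-\theta^*\|^2+\sigma^2G^2 .
\]
Summing gives $\sum_t\E[c_t^\top(\theta_t-\theta^*)]\le GD\sqrt T$. Now apply \eqref{eq:avg} with equal weights. \qed

\subsection{Computing centers}

\begin{lemma}\label{lem:spanner}
Let $C\subseteq\R^d$ be compact and convex, of dimension $m$. A $(1+\eta)(m+1)$-center of $C$ can be computed from $\mathrm{poly}(d,1/\eta)$ linear optimizations over $C$.
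\end{lemma}

\begin{proof}
First find the affine hull of $C$. Each optimization in both signs of a direction orthogonal to all directions already classified yields a new equation or a new affinely independent point.

For a compact set that spans $\R^{m+1}$, the algorithm of \cite{AK} uses $\mathrm{poly}(m,1/\eta)$ linear optimizations. It finds a basis within the set in which every element has coefficients of absolute value at most $1+\eta$. Apply it to $\{1\}\times C$. We get $g_0,\dots,g_m\in C$ such that each $g\in C$ equals $\sum_j\lambda_jg_j$ with $\sum_j\lambda_j=1$ and $\lambda_j\le1+\eta$. Let $c$ be the average of the $g_j$ and $\alpha=(1+\eta)(m+1)$. Then
\[
g'=\frac{\alpha c-g}{\alpha-1}=\sum_j\frac{1+\eta-\lambda_j}{\alpha-1}\,g_j
\]
is a convex combination of the $g_j$, so it lies in $C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Part 1 follows from Lemmas~\ref{lem:key} and~\ref{lem:spanner} and Theorem~\ref{thm:center}.

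For part 2, set $\lambda=\max\{1/2,T^{-1/d}\}$ and $\rho=1/(1-\lambda)$. Then $\lambda^d\ge1/T$ and $\rho\le2+d/\ln T$. Put $\zeta=\eps/(4\rho)$ and $J=\lceil\rho\ln(GD/\zeta)\rceil$.

For each level $\nu=2^j\zeta$ with $1\le j\le\lceil\log_2(GD/\zeta)\rceil+1$, start from a set $Y$ consisting of one point of $\Theta$. Repeat the following step $8TJ$ times. If $\min_\Theta\phi_Y>\nu-\zeta$, abandon the level. Otherwise add to $Y$ a sample from
\[
C=\{\theta\in\Theta:\phi_Y(\theta)\le\nu\},
\]
drawn within total variation distance $1/(2T)$ of the uniform law. At the end, apply Lemma~\ref{lem:select} to the union of all the sets $Y$.

The function $\phi_Y$ is minimized from its values in polynomial time \cite{GLS}. Shrinking $\Theta$ toward the minimizer by the factor $\zeta/(GD)$ gives a subset of $C$. So $C$ contains a known ball of radius $r\zeta/(GD)$, and it can be sampled in polynomial time from its membership oracle \cite{LV}.

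One of the levels satisfies $V+\zeta\le\nu\le2(V+\zeta)$. Since $\phi_Y(\theta^*)\le V$, this level is never abandoned, and $\theta^*\in C$ at every step. Let $E=\min_YR-V$, which never increases. By \eqref{eq:triangle}, $R\le V+E+\nu$ on $C$. By convexity, $R\le V+\lambda(E+\nu)$ on $\theta^*+\lambda(C-\theta^*)$. The sample falls in this set with conditional probability at least $\lambda^d-1/(2T)\ge1/(2T)$.

By Markov's inequality, this happens at least $J$ times with probability at least $3/4$. In that case
\[
E\le\lambda^JGD+\frac{\lambda\nu}{1-\lambda}\le\zeta+2(\rho-1)(V+\zeta).
\]
Lemma~\ref{lem:select} gives $R(\hat\theta)\le2V+E\le2\rho V+\eps$. \qed

\subsection{Proof of Corollary~\ref{cor:maxaffine}}

Let $\hat\xi_1,\dots,\hat\xi_N$ be the observations. Let $\Xi_j\subseteq\Xi$ be the convex set on which piece $j$ attains the maximum at $\theta$, and discard the pieces for which it is empty. Consider weights $\gamma_{ij}\ge0$ with $\sum_j\gamma_{ij}=1$ and points $\xi_{ij}\in\Xi_j$ such that moving mass $\gamma_{ij}/N$ from $\hat\xi_i$ to $\xi_{ij}$ respects the transport budget. The vector
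\begin{equation}\label{eq:grad}
\frac1N\sum_{i,j}\gamma_{ij}(b_j+d_j\odot\xi_{ij})
\end{equation}
is a subgradient of the risk of the transported law.

Conversely, take any $\PP$ in the ball and a feasible coupling, and condition on the source $i$ and on the first active piece $j$. The conditional means $\xi_{ij}$ lie in $\Xi_j$ and respect the budget by Jensen's inequality. With the conditional probabilities as weights, \eqref{eq:grad} is a subgradient of $L_\PP$. So the closure of the set of vectors \eqref{eq:grad} is a gradient set.

In the variables $\gamma_{ij}$ and $q_{ij}=\gamma_{ij}(\xi_{ij}-\hat\xi_i)$, the vector \eqref{eq:grad} is linear and the constraints are the usual convex perspective constraints \cite{MK}. Linear optimization over the gradient set is therefore a convex program. If all $d_j=0$, the set lies in $\conv\{b_1,\dots,b_K\}$ and has dimension at most $K-1$. Apply Theorem~\ref{thm:general}. \qed

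\section{Proofs for Section~\ref{sec:index}}\label{app:index}

\subsection{Centers of symmetric sets}

\begin{lemma}\label{lem:sym}
Let $C'\subseteq C$ be compact convex sets, and let $c$ be an $\alpha$-center of $C'$.
\begin{enumerate}
\item Suppose that for each $g\in C$ there is $g'\in C$ with $\frac1{\alpha_0}g+(1-\frac1{\alpha_0})g'\in C'$. Then $c$ is an $\alpha_0\alpha$-center of $C$.
\item Suppose that a group of linear maps preserves $C$, fixes $c$, and can move each point of $C$ into $C'$. Then $c$ is an $\alpha$-center of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, write $c$ as a convex combination that gives weight $1/\alpha$ to the stated point of $C'$. Then $g$ has weight $1/(\alpha_0\alpha)$, and the remaining weight is on points of $C$. For part 2, choose a map $O$ in the group with $Og\in C'$. Write $c=\frac1\alpha Og+(1-\frac1\alpha)g'$ and apply $O^{-1}$.
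\end{proof}

\subsection{Proof of Theorem~\ref{thm:index}}

\emph{The moment set.} Mixtures of admissible triples are admissible, so $\cH$ is convex. It is bounded by H\"older's inequality and the growth conditions. Let $\dot W$ and $\dot a$ be the linear parts of $W(\cdot)$ and $a(\cdot)$, and fix $\psi'\in\partial\psi(\theta)$. Map $(H_0,H_1,H_2)\in\cH$ to the vector $g$ defined by
\[
g^\top w=H_0^\top\dot a(w)+\bigl\langle\dot W(w),\,H_0m^\top+H_1A^\top+H_2\bigr\rangle+\psi'^\top w\qquad(w\in\R^d).
\]
For an admissible triple, $g$ is a subgradient at $\theta$ of the risk of the law of $X+\Delta$. Every law in the ball arises from some admissible triple. So this affine image of $\cH$ is a gradient set, and by Lemma~\ref{lem:key} it suffices to find a center of $\cH$.

\medskip
\emph{Case (b).} Let $E_1=\ker(WA)$ and $E_2=\ker W$. For $i=1,2$, let $O_i$ be any orthogonal map that fixes $E_i^\perp$ pointwise. If $(Z,\Delta,v)$ is admissible, then so is $(O_1Z,O_2\Delta,v)$. Indeed, the law of $Z$, the length of $\Delta$, and the argument of $u$ are all unchanged. Hence $\cH$ is invariant under the group of maps
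\begin{equation}\label{eq:group}
(H_0,H_1,H_2)\mapsto(H_0,H_1O_1^\top,H_2O_2^\top).
\end{equation}

Take $O_i=-I$ on $E_i$. The resulting map is an orthogonal reflection whose fixed space $S$ has dimension at most $k+2k^2$. The midpoint of any point of $\cH$ and its reflection lies in $\cH\cap S$. By Lemma~\ref{lem:sym}(1), the centroid of $\cH\cap S$ is a $2(2k^2+k+1)$-center of $\cH$.

For $k=1$ we do better. Choose a unit vector $e_i\in E_i$, or $e_i=0$ if $E_i=\{0\}$. Let $S'$ be the subspace on which $H_i^\top\in E_i^\perp+\R e_i$ for $i=1,2$. It has dimension at most $5$, and the group \eqref{eq:group} can move every point of $\cH$ into it. Take a $6$-center of $\cH\cap S'$ and average it over the reflections that change the signs of $e_1$ and $e_2$. The result is still a $6$-center of $\cH\cap S'$, and the whole group fixes it. By Lemma~\ref{lem:sym}(2), it is a $6$-center of $\cH$.

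Both $S$ and $S'$ are fixed spaces of orthogonal reflections in the group. The sections $\cH\cap S$ and $\cH\cap S'$ therefore equal the orthogonal projections of $\cH$ onto these spaces. So linear optimization over a section is linear optimization over $\cH$. Lemma~\ref{lem:spanner}, applied within $S$ or $S'$, gives the computational claim.

\medskip
\emph{Case (a).} First let $\PP_0$ be the point mass at $x$, so that $H_1=0$. The same argument applies, now with $\dim S\le k+k^2$, and with $\dim S'\le3$ when $k=1$. It gives a vector $c(\theta,x)$, which we choose measurably, that satisfies \eqref{eq:key} with the stated $\alpha$ for
\[
h_x(\theta,\beta)=\max_{\|\Delta\|\le\delta}\{\ell(\theta,x+\Delta)-\ell(\beta,x+\Delta)\}.
\]
For a general $\PP_0$, the type-$\infty$ constraint acts pointwise. A measurable choice of maximizers shows that $h=\E_{\PP_0}[h_X]$. Taking expectations shows that $c(\theta)=\E_{\PP_0}[c(\theta,X)]$ satisfies \eqref{eq:key}.

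\medskip
\emph{Case (c).} Take $Z=X$, put $v_0=u'(WX+a)$, and let
\[
\cH_0=\{H\in\cH:H_0=\E v_0,\ H_1=\E[v_0X^\top]\}.
\]
If $W=0$, then $\cH_0=\cH$. Otherwise, given an admissible $(X,\Delta,v)$, choose $\Delta'$ parallel to $W^\top$ so that $v'=u'(W(X+\Delta')+a)$ satisfies
\[
v'-v_0=-(v-v_0)/\kappa .
\]
This is possible because $u'$ is an increasing bijection of $\R$. The curvature bounds give $\mu|W\Delta'|\le|v-v_0|/\kappa\le\mu|W\Delta|$. Hence $\|\Delta'\|\le\|\Delta\|$, and $(X,\Delta',v')$ is admissible. The combination of the two moment vectors with weights $1/(1+\kappa)$ and $\kappa/(1+\kappa)$ lies in $\cH_0$. By compactness, the hypothesis of Lemma~\ref{lem:sym}(1) holds on all of $\cH$ with $\alpha_0=1+\kappa$.

The set $\cH_0$ varies only in $H_2$, and it is invariant under \eqref{eq:group} with $O_1=I$. Its section by $H_2^\top\in E_2^\perp+\R e_2$ has dimension at most $2$. As in case (b), symmetrizing a center of this section gives a $3$-center of $\cH_0$. This is a $3(1+\kappa)$-center of $\cH$, and Lemma~\ref{lem:spanner} computes it up to the factor $1+\eta$. \qed

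\subsection{Proof of the claim in Example~\ref{ex:svm}}

If $\tau\ge1$, then $\{0\}$ is a gradient set at $x$. If $\tau\le-1$, then $-x+\delta\mathbb B$ is one. Now let $|\tau|<1$, and put $e=\theta/\|\theta\|$ and $g(y)=-x+\delta y$. A gradient set is $\conv(\{0\}\cup g(Q))$, where $Q=\{y\in\mathbb B:e^\top y\ge\tau\}$.

We first show that $y_0=\frac{1+\tau}2e$ is a $3$-center of $Q$. For $y\in Q$, put $y'=(3y_0-y)/2$, $\sigma=e^\top y$ and $\sigma'=e^\top y'$. Then $\sigma'$ lies in the middle half of $[\tau,1]$. The function $1-\sigma^2$ is concave and nonnegative on $[\tau,1]$, so $1-\sigma'^2\ge(1-\sigma^2)/4$. The component of $y'$ orthogonal to $e$ is half as long as that of $y$. Hence $y'\in Q$.

The proposed center is $c=\frac34g(y_0)$. It satisfies
\[
c=\tfrac14\cdot0+\tfrac34g(y_0)\qquad\text{and}\qquad c=\tfrac14g(y)+\tfrac12g(y')+\tfrac14\cdot0 .
\]
So the condition for a $4$-center holds at $0$ and on $g(Q)$, and hence on their convex hull. The sample bound follows from the averaging step in case (a) and Theorem~\ref{thm:center}(2). \qed

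\subsection{Proof of Theorem~\ref{thm:ridge}}

Fix $\theta,\beta\in\Theta$. Put $\Lambda=L_{\PP_0}(\theta)-L_{\PP_0}(\beta)$ and $Q=w(\theta)w(\theta)^\top-w(\beta)w(\beta)^\top$. The matrix $Q$ has at most one positive eigenvalue $\lambda_+$ and at most one negative eigenvalue $-\lambda_-$. We set either to zero if it is absent, so that $\tr Q=\lambda_+-\lambda_-$.

For a feasible displacement $\Delta$, let $\Lambda^\pm$ be the risk of $\theta$ minus that of $\beta$ under the law of $X\pm\Delta$. Both laws are in the ball, and
\begin{equation}\label{eq:pm}
\Lambda^++\Lambda^-=2\Lambda+2\E[\Delta^\top Q\Delta].
\end{equation}
We have $-\Lambda^-\le h(\beta,\theta)$ and $\E\|\Delta\|^2\le\delta^2$. Hence $h(\theta,\beta)\le2\Lambda+2\delta^2\lambda_++h(\beta,\theta)$.

Next, take $\Delta$ to be a constant eigenvector for $-\lambda_-$ of length $\delta$, or zero if $\lambda_-=0$. Then \eqref{eq:pm} gives $\delta^2\lambda_-\le\Lambda+h(\beta,\theta)$. Combining the two bounds,
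\[
h(\theta,\beta)\le3h(\beta,\theta)+4\bigl(\Lambda+\tfrac{\delta^2}2\tr Q\bigr).
\]
The last bracket is the difference of the ridge objective between $\theta$ and $\beta$, which is nonpositive at $\theta=\hat\theta$. By \eqref{eq:triangle}, $R(\hat\theta)\le4R(\beta)$ for every $\beta\in\Theta$. \qed

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:oracle}}

Let $\omega$ be a uniformly random unit vector. Set $\delta=1/\gamma$ and $\Theta=\conv(\mathbb B\cup\{\omega/\gamma\})$. For parts 1 and 2, respectively, take
\[
\Xi=\conv\bigl(\{\xi\in\mathbb B:\omega^\top\xi\ge-\gamma\}\cup\{\omega/\gamma\}\bigr),\qquad
\Xi=\conv\bigl(\mathbb B\cup\{(\alpha-1)\omega\}\bigr).
\]
Both sets lie in $\delta\mathbb B$, so the Wasserstein ball contains every law on them.

Call $x$ \emph{blind} if $x=0$ or $|\omega^\top x|<\gamma\|x\|$. For a blind $x\neq0$, the unique maximizer of $x^\top y$ over $y$ in any of the three bodies is $x/\|x\|$. Consequently $x$ belongs to a body exactly when $\|x\|\le1$. Otherwise $x/\|x\|$ is both its projection and a separating normal. So every blind query can be answered as if both bodies were $\mathbb B$.

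Fix the random bits and run the algorithm with these answers. Its queries and its output are at most $T+1$ vectors that do not depend on $\omega$. Each fails to be blind with probability at most $2e^{-d\gamma^2/2}=1/(4T+4)$ \cite{Ball}. So with probability at least $3/4$ they are all blind, and the true run coincides with this one. By averaging, the same holds for some fixed $\omega$ over the random bits. A blind feasible output has $\|\hat\theta\|\le1$, and hence $\omega^\top\hat\theta\le\gamma$.

In part 1, the choice $\xi=\beta=\omega/\gamma$ gives $R(\hat\theta)\ge\gamma^{-2}-1$. To bound $R(\omega/\gamma)$, it suffices to maximize the bilinear function $\xi^\top(\beta-\omega/\gamma)$ over the generators of the two bodies. It vanishes if $\beta=\omega/\gamma$. For $\beta\in\mathbb B$, it is at most $\gamma^{-1}-\gamma^{-2}\le0$ if $\xi=\omega/\gamma$. It is at most $2$ if $\xi\in\mathbb B$ and $\omega^\top\xi\ge-\gamma$. Hence $V\le2$.

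In part 2, the origin is an $\alpha$-center because $\mathbb B\subseteq\Xi\subseteq(\alpha-1)\mathbb B$. Also $V\ge1$, because both bodies contain $\mathbb B$. The choice $\xi=(\alpha-1)\omega$, $\beta=\omega/\gamma$ gives $R(\hat\theta)\ge(\alpha-1)(\gamma^{-1}-\gamma)$. Now consider $\theta=\frac{\alpha-1}{\alpha\gamma}\omega$. We have $h(\theta,\omega/\gamma)=\frac{\alpha-1}{\alpha\gamma}$, and $h(\theta,\beta)\le\alpha-1+\frac{\alpha-1}{\alpha\gamma}$ for $\beta\in\mathbb B$. So $V\le(\alpha-1)(1+\frac1{\alpha\gamma})$, and the stated ratio follows. \qed

\subsection{A polytope with one hidden spike}

The proof of Theorem~\ref{thm:explicit} needs a polytope in which only one hidden vertex can concentrate mass. We build it from low-degree extensions and curves, as in the proof of the PCP theorem \cite{ALMSS}. For a function $f$ from a line in $\F_q^t$ to $\F_q$, let $\agr(f)$ be the largest fraction of points on which $f$ agrees with a univariate polynomial of degree at most $\mathsf D$. We use the following theorem of Harsha, Kumar, Saptharishi and Sudan, which strengthens \cite{AS}.

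\begin{lemma}[Line-point test \cite{HKSS}]\label{lem:ldt}
There is an absolute constant $\tau\in(0,1]$ with the following property. Let $f:\F_q^t\to\F_q$ and $\epsilon>\epsilon_0>(\mathsf D/q)^\tau$. If the average of $\agr(f|_\lambda)$ over all lines $\lambda$ is at least $\epsilon$, then $f$ agrees with a polynomial of total degree at most $\mathsf D$ on at least a fraction $\epsilon-\epsilon_0$ of the points.
\end{lemma}

Fix an integer $t\ge2$ and put $C=\lceil3/\tau\rceil+7\ge10$. Consider a 3-CNF formula with $m$ variables and exactly one satisfying assignment. Let $s=\lceil m^{1/t}\rceil$, which we may take larger than any constant by adding variables forced to zero. Let $q\in[s^C,2s^C]$ be prime, and put $\F=\F_q$ and $\mathsf D=t(s-1)<s^2$.

Place the variables at distinct points of $\{0,\dots,s-1\}^t$, and assign zero to the other points of this grid. Let $F^*$ be the unique polynomial of individual degrees less than $s$ that extends the satisfying assignment. Its total degree is at most $\mathsf D$.

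A \emph{check} is a condition on the values of a function at $\nu\le s+1$ points. We use three kinds:
\begin{itemize}
\item the value at a grid point is Boolean, and it is zero if the point is unused;
\item a clause is satisfied;
\item the values at $s+1$ distinct points of an axis-parallel line fit a polynomial of degree less than $s$.
\end{itemize}
Since $\mathsf D<q$, a polynomial of total degree at most $\mathsf D$ that passes all checks of the third kind has individual degrees less than $s$. So $F^*$ is the only such polynomial that passes every check.

Let $\mathcal Z$ be the set of arrays $z(x,a)\ge0$, indexed by $x\in\F^t$ and $a\in\F$, that satisfy $\sum_az(x,a)=1$ for all $x$ and the following inequalities.
\begin{itemize}
\item[(L)] For every line $\lambda$ and every $f:\lambda\to\F$, we require $\frac1q\sum_{x\in\lambda}z(x,f(x))\le\agr(f)$.
\item[(C)] For every check on points $x_1,\dots,x_\nu$ and every $y\in\F^t$, let $\Gamma$ be the curve of degree at most $\nu$ with $\Gamma(0)=y$ and $\Gamma(j)=x_j$ for $1\le j\le\nu$. For every univariate $g$ of degree at most $\nu\mathsf D$ whose values $g(1),\dots,g(\nu)$ fail the check, we require $\sum_{\sigma\in\F}z(\Gamma(\sigma),g(\sigma))\le\nu\mathsf D$.
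\end{itemize}
These inequalities can be listed in time $q^{O(q)}$ without knowing $F^*$.

Let $z^*(x,a)=1$ if $a=F^*(x)$, and $z^*(x,a)=0$ otherwise. Then $z^*\in\mathcal Z$. It satisfies (L) because $F^*$ has degree at most $\mathsf D$ on each line. It satisfies (C) because $F^*\circ\Gamma$ and $g$ are distinct polynomials of degree at most $\nu\mathsf D$. Below, $\E_x$ denotes the average over $x\in\F^t$.

\begin{lemma}\label{lem:spike}
Let $z\in\mathcal Z$.
\begin{enumerate}
\item The set $B=\{x:z(x,a)\ge1/s\text{ for some }a\ne F^*(x)\}$ has density less than $1/s$.
\item If $\E_x\,z(x,F^*(x))\ge0.99$, then $F^*$ can be recovered from $z$ in time $q^{O(q)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\ne F^*$ have total degree at most $\mathsf D$. It fails some check. Apply (C) to that check with $g=F\circ\Gamma$, and average over $y$. For $\sigma\notin\{1,\dots,\nu\}$ the point $\Gamma(\sigma)$ is uniformly distributed, so
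\begin{equation}\label{eq:wrong}
\E_x\,z(x,F(x))\le\frac{(s+1)\mathsf D}{q-s-1}\le\frac{4s^3}{q}<\frac1{4s^3}.
\end{equation}

Suppose that $B$ has density at least $1/s$. On $B$, let $f(x)\ne F^*(x)$ be a label with $z(x,f(x))\ge1/s$. Outside $B$, choose the values of $f$ independently and uniformly. Put $j=\lceil q^t/(4s^2)\rceil$. A fixed polynomial agrees with $f$ on $j$ or more points outside $B$ with probability at most
\[
\binom{q^t}{j}q^{-j}\le(12s^2/q)^j\le2^{-j}.
\]
There are at most $q^{s^{2t}}<2^j$ polynomials of degree at most $\mathsf D$. So we can fix $f$ such that each of them agrees with $f$ outside $B$ on less than a fraction $1/(4s^2)$ of $\F^t$.

By (L), the average of $\agr(f|_\lambda)$ is at least $\E_x\,z(x,f(x))\ge1/s^2$. Since $(\mathsf D/q)^\tau\le s^{-3}$, Lemma~\ref{lem:ldt} applies with $\epsilon_0=1/(2s^2)$. It gives a polynomial $F$ that agrees with $f$ on a fraction at least $1/(2s^2)$ of $\F^t$. The points of agreement inside $B$ then make up a fraction at least $1/(4s^2)$ of $\F^t$. Hence $F\ne F^*$ and $\E_x\,z(x,F(x))\ge1/(4s^3)$. This contradicts \eqref{eq:wrong} and proves part 1.

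For part 2, let $f(x)$ maximize $z(x,\cdot)$. Then $f$ differs from $F^*$ on at most $2\%$ of the points. Fix any $x$. By Markov's inequality, more than half of the lines through $x$ contain fewer than $q/4$ errors. Since $\mathsf D<q/2$, the best-fitting polynomial on each such line is the restriction of $F^*$. A majority vote over the lines recovers $F^*(x)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}

In each class we construct an instance over $\mathcal Z$ for which
\begin{equation}\label{eq:gap}
V\le\frac{C_p\Lambda}{s}\qquad\text{and}\qquad R(z)\ge\Lambda\bigl(1-\E_x\,z(x,F^*(x))\bigr)\quad\text{for all }z\in\mathcal Z,
\end{equation}
where $\Lambda\ge1$ and $C_p$ depends only on $p$. Let $e_{x,a}$ denote the coordinate vectors.

\medskip
\emph{Part 1.} We use blocks of coordinates as in the reduction of \cite{FB}. Let $\Theta=\mathcal Z$, $\delta=1$, and
\[
\ell(z,\xi)=\max_{x,a}\{\xi(x,a)-z(x,a)\}.
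\]
For each $x$ there is one observation $\hat\xi_x$. It equals $0$ on the coordinates $(x,\cdot)$ and $-2s-2$ on all others.

Moving each $\hat\xi_x$ by $e_{x,F^*(x)}$ is feasible. After this move, $z^*$ has loss $0$ and $z$ has loss at least $1-z(x,F^*(x))$. This proves the lower bound in \eqref{eq:gap} with $\Lambda=1$.

For the upper bound, let $\xi=\hat\xi_x+\Delta$. If $\|\Delta\|_\infty\le s$, the maximum in $\ell(z^*,\xi)$ is attained at a coordinate $(x,a)$ of block $x$. Then
\[
\ell(z^*,\xi)-\ell(z,\xi)\le z(x,a)-z^*(x,a),
\]
which is at most $1/s$ unless $x\in B$. The difference of losses is always at most $1$. The event $\|\Delta\|_\infty>s$ has probability at most $1/s$ by Markov's inequality. Lemma~\ref{lem:spike} now gives $R(z^*)\le3/s$.

\medskip
\emph{Part 2.} Let $M=8sq^{t+1}$ and $\Theta=\{(z,M):z\in\mathcal Z\}$. Choose a rational $\delta\in[2q^{-1/p},4q^{-1/p}]$. For each pair $(x,a)$ there is one observation $(-Me_{x,a},-1)$. Every decision has zero loss at every observation.

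Raise the last coordinate of the observations $(x,F^*(x))$ by $2$. They form a fraction $1/q$ of the sample, so this is feasible. At a moved observation, $(z,M)$ has loss $M(1-z(x,F^*(x)))$, and $\theta^\circ=(z^*,M)$ has loss $0$. This proves the lower bound in \eqref{eq:gap} with $\Lambda=M/q$.

For the upper bound, let $\xi$ be the observation $(x,a)$ displaced by $\Delta$, and let $\mathcal A$ be the event $\theta^{\circ\top}\xi>0$. Since $\|\theta^\circ\|\le2M$, this event requires $\|\Delta\|>1/2$. It therefore has probability at most $(2\delta)^p\le8^p/q$. For $\theta=(z,M)$, the subgradient inequality gives
\[
\ell(\theta^\circ,\xi)-\ell(\theta,\xi)\le\mathbf 1_{\mathcal A}\,(\theta^\circ-\theta)^\top\xi
\le\mathbf 1_{\mathcal A}\,M\bigl(z(x,a)-z^*(x,a)\bigr)+\|z-z^*\|\,\|\Delta\|.
\]
The last term has expectation at most $2q^t\cdot4=\Lambda/s$. In the first term, the observations with $x\notin B$ contribute at most $(M/s)(8^p/q)=8^p\Lambda/s$. Those with $x\in B$ contribute at most $M|B|/q^{t+1}\le\Lambda/s$. Hence $R(\theta^\circ)\le(8^p+2)\Lambda/s$, which proves \eqref{eq:gap}.

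\medskip
\emph{Conclusion.} In both parts, $d\le q^{t+1}+1\le s^{2C(t+1)}$. Put $c=1/(4C(t+1))$, so that $d^c\le\sqrt s$. For large $s$, a decision with regret at most $d^cV+1/200$ has regret at most $\Lambda/100$. By \eqref{eq:gap} and Lemma~\ref{lem:spike}, it reveals the satisfying assignment. A polynomial-time algorithm would therefore solve uniquely satisfiable formulas in time $q^{O(q)}=2^{O(m^{(C+1)/t})}$.

The reduction of Valiant and Vazirani \cite{VV}, followed by a parsimonious conversion to 3-CNF, maps a satisfiable formula of length $l$ to a formula with $m\le l^{O(1)}$ variables. The new formula is uniquely satisfiable with probability $\Omega(1/l)$, and an unsatisfiable formula stays unsatisfiable. Run the procedure above with a clock on polynomially many such formulas, and accept only after verifying a decoded assignment. For a large enough constant $t$, depending only on $\gamma_0$, this decides satisfiability in time $2^{O(l^{\gamma_0})}$. That contradicts the hypothesis. \qed

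\end{document}
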